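# The giant component of an arbitrary superposition of Bernoulli random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place $m$ independent Bernoulli random graphs, of arbitrary sizes and densities, on uniformly random subsets of $n$ vertices. We define a number $\rho$ by one scalar equation and prove that, up to logarithmic factors, the largest component is within $\min\{n^{2/3},\sqrt{n/\rho}\}$ of $n\rho$, and the second largest has at most $\min\{n^{2/3},\rho^{-2}\}$ vertices. There are no assumptions on the layers, all constants are absolute, and both bounds are optimal up to the logarithms. This removes every hypothesis from the giant component theorem of Bloznelis and Leskelä and replaces its $o(n)$ errors by nearly sharp ones.

## 1. Introduction

Fix $n\ge3$, $m\ge1$ and *types* $(x_k,y_k)\in\{0,\dots,n\}\times[0,1]$ for $k\in[m]$. Independently for each $k$, choose a uniformly random set of $x_k$ *members* in $[n]$ and join each pair of members with probability $y_k$. This gives the *layer* $G_k$, regarded as a graph on $[n]$. Let $L_1\ge L_2$ be the two largest component sizes of $G=\bigcup_kG_k$.

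### Previous results

Bloznelis and Leskelä [5] allow independent random types with averaged law $P_n$, and assume
$$m/n\to\mu\in(0,\infty),\qquad P_n\to P\text{ weakly},\qquad \int x\,dP_n\to\int x\,dP\in(0,\infty).\tag{BL}$$
They prove that $L_1/n\to\rho(f^+)$ and $L_2/n\to0$ in probability. Here $\rho(f^+)$ is the survival probability of the Galton–Watson process with offspring generating function
$$f^+(z)=\exp\Big(-\mu\int x\,\big(1-\mathbb Ez^{C(x,y)-1}\big)\,dP\Big),$$
and $C(x,y)$ is the component size of a given vertex of $G(x,y)$.

To my knowledge this remains the best result on the giant in this model; the recent paper [4] concerns connectivity. A law of large numbers for a related community model is proved in [10], again with convergence assumptions and $o(n)$ errors. Finer results are known in restricted or related settings: uniform hypergraphs with fixed edge size [3, 6], binomial intersection graphs under conditions on the weights [7], and critical bipartite configuration models under asymptotic assumptions on the degrees [8].

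### The new result

Let $C_k$ be the size of the component of vertex $1$ in $G_k$, so $C_k=1$ if that vertex is not a member. Define
$$\psi_k(s)=-\log\mathbb Ee^{-sC_k},\qquad\sigma_k=\psi_k^{-1},\qquad\Lambda_k(\tau)=\tau-\sigma_k(\tau),\qquad\Phi(\tau)=\tau-\sum_k\Lambda_k(\tau).$$
Each $\psi_k$ is concave with $\psi_k'\ge1$. Hence $\Lambda_k$ is concave and nondecreasing, $\Phi$ is convex, and all these functions vanish at $0$. With $h=n^{-2/3}$, put
$$\tau_*=\sup\{\tau\ge0:\Phi(\tau)\le h\}\in(0,\infty],\qquad\rho=1-e^{-\tau_*}.\tag{1}$$

**Theorem.** There are absolute constants $K,c>0$ such that the following holds for all $n$, $m$ and all types. Let $\ell=\log(n+m)$. With probability at least $1-e^{-c\ell^2}$,
$$|L_1-n\rho|\le\ell^K\min\big\{n^{2/3},\sqrt{n/\rho}\,\big\},\qquad L_2\le\ell^K\min\big\{n^{2/3},\rho^{-2}\big\}.$$

Random types are covered by conditioning. So are site percolation and layerwise bond percolation, with any retention probability, since they only change the parameters of the model.

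**Corollary.** Assume (BL), and compute $\rho_n$ from the realised types by (1). Then $\rho_n\to\rho(f^+)$ in probability, so the theorem of [5] follows. If $\rho(f^+)>0$, then with high probability
$$|L_1-n\rho_n|\le\sqrt n\,(\log n)^{O(1)},\qquad L_2\le(\log n)^{O(1)}.$$

The Theorem also covers cases outside (BL), such as layers of linear size, $m$ far from $n$, and sizes with infinite mean. It is informative in the barely supercritical phase: $L_1\sim n\rho$ and $L_2=o(L_1)$ with high probability whenever $\rho\gg\ell^Kn^{-1/3}$.

**Sharpness.** Take one layer with $x=n$ and $y=(1+\varepsilon)/n$, where $\ell^Kn^{-1/3}\ll\varepsilon\ll1$. Then $L_1\sim2\varepsilon n$, so $\rho\sim2\varepsilon$. Moreover $L_1$ has Gaussian fluctuations of order $\sqrt{n/\varepsilon}$ [14], and $L_2\asymp\varepsilon^{-2}\log(\varepsilon^3n)$ [13]. For $\varepsilon=0$, both $n^{-2/3}L_1$ and $n^{-2/3}L_2$ have nondegenerate limits [2]. Thus only the factors $\ell^K$ can be improved, whatever deterministic centring is used. I do not optimise $K$.

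**Method.** Lemma 1 expresses the exploration of $G$ as a sum of independent one-layer processes plus a small martingale. Lemmas 2 and 3 bound the variance contributed by a layer in terms of the curvature it contributes to $\Phi$. Layers that dominate the exploration are handled separately in Lemma 4.

We use size-biased exploration [2], exponential clocks as in [11], and Sellke's construction [15]. The additive form of $\Phi$ is suggested by percolation on free products [12]. The term $h$ is a ghost field as in [1]; it lets (1) detect a giant lying inside a single layer.

## 2. Conventions and an exploration identity

We may assume $n$ is large, by increasing $K$. We may also assume $x_k\ge2$ and $0<y_k<1$. Indeed, a layer with $x_k\le1$ is equivalent to one of type $(2,0)$, and both $\rho$ and the law of $G$ are continuous in the $y_k$.

Constants in $c$, $O(\cdot)$ and $\lesssim$ are absolute, and $o(1)$ is uniform in all parameters. We write $A\prec B$, or $A=O_\prec(B)$, if $|A|\le\ell^aB$ for an absolute constant $a$. We fix $Q$, a sufficiently large absolute power of $\ell$. The exponents hidden in $\prec$ never depend on $Q$.

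An event holds *w.o.p.* if it fails with probability at most $e^{-c\ell^2}$. We freely intersect $(n+m)^{O(1)}$ such events, and use two standard facts.

* A martingale started at $0$, with $(n+m)^{O(1)}$ increments bounded by $b$ and total predictable variance $V$, is $O_\prec(\sqrt V+b)$ w.o.p. This is Freedman's inequality [9] with a union bound over dyadic values of $V$. After truncation, it also applies to sums of independent centred polynomially bounded variables that are $O_\prec(b)$ w.o.p., where $b\ge1/n$.
* If a polynomially bounded variable is $O_\prec(b)$ w.o.p., with $b\ge1$, then so is any given conditional expectation of it. This follows from Markov's inequality.

For $0<t<n$ we always write
$$N=n-t,\qquad\tau=\log(n/N),$$
and subscripts on $t$ carry over to $N$ and $\tau$. If $N\ge1$, then
$$t/n\le\tau\le(1+\ell)t/n,\qquad\tfrac12\min(t,N)\le N\tau\le t.$$
Put $r_k(t)=\Lambda_k(\tau)/\tau\in[0,1]$, a nonincreasing function of $t$. Layer $k$ is *light at $t$* if $r_k(t)\le9/10$, and *heavy* otherwise. A set of layers used as a subscript denotes summation over that set.

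### Clocks

Realise layer $k$ on its own set of $n$ *slots*, identified with $[n]$ by an independent uniform bijection. Call its components *blocks*. Give the slots independent $\mathrm{Exp}(1)$ clocks, and give each block the smallest clock among its slots.

List the blocks in clock order along the positions $1,\dots,n$. This order is size-biased. Let $B_k$ consist of $0$ and the right endpoints of the blocks. For integer $t$, set
$$H(t)=\sum_{0\le i<t}\frac1{n-i},\qquad S_k(t)=\sum_{i\in B_k,\ i<t}\frac1{n-i},\qquad\hat\Lambda_k=H-S_k,\qquad\hat r_k(t)=\frac{\hat\Lambda_k(t)}\tau.$$
Then $\hat\Lambda_k$ is nondecreasing, and $\tau-1/N\le H(t)\le\tau$.

Let $T_k(s)$ be the total size of the blocks with clock at most $s$. Let $J_k(s)$ be the number of slots with clock at most $s$, and let $X_k=T_k-J_k$. Since $\mathbb ET_k(s)=n(1-e^{-\psi_k(s)})$,
$$\mathbb ET_k(\sigma_k(\tau))=t,\qquad\mathbb EX_k(\sigma_k(\tau))=N\big(e^{\Lambda_k(\tau)}-1\big).\tag{2}$$
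Let $\hat s_k(t)=\min\{s:T_k(s)\ge t\}$. Given the list, this is a sum of independent exponentials with rates $n-i$, for $i\in B_k$, $i<t$. By Bernstein's inequality, w.o.p.
$$\hat\Lambda_k(t)=\tau-\hat s_k(t)+O_\prec(\sqrt t/N).\tag{3}$$

### Exploration

Explore $G$ one vertex per step, revealing that vertex's slot in every layer. A block is *open* once one of its slots is explored. Unexplored slots of open blocks are *active*.

If there is an active slot, choose one by a fixed rule and explore its vertex; its layer *owns* the step. Otherwise *restart* at a uniformly random unexplored vertex. A component of $G$ is completed exactly when no active slot remains.

Give step $i+1$ the weight $1/(n-i)$. Among the first $t$ steps, let $\lambda_k(t)$ be the total weight of those owned by $k$, and $\lambda_0(t)$ that of the restarts.

**Lemma 1.** The exploration can be coupled with the independent lists so that, for each integer $1\le t<n$,
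$$\lambda_0(t)\ge H(t)-\hat\Lambda_{[m]}(t)-M_t,\qquad\text{where w.o.p.}\quad M_t\prec\frac{\sqrt{t\hat\Lambda_{[m]}(t)}+1}N.$$
If a component is completed at step $t$, equality holds and $t\in B_k$ for all $k$.

*Proof.* At step $i+1$, in each layer other than the owner, the new slot is independently uniform among the $n-i$ unexplored slots. If $U$ of these lie in unopened blocks, a block is opened with probability $U/(n-i)$, and it is a size-biased choice among the unopened blocks. We may therefore sample the lists first, and then use fresh coins with these probabilities to decide whether to open the next block of each list.

Condition on the lists. Let $M_{k,t}$ be the sum of
$$\frac{\mathbf 1\{\text{layer }k\text{ opens a block}\}}U-\frac1{n-i}\tag{4}$$
over those steps $i+1\le t$ that are not owned by $k$ and have $U\ge N$. Put $M_t=\sum_kM_{k,t}$.

After $t$ steps the open blocks cover at least the first $t$ positions. So the first terms in (4) sum to at least $S_k(t)$, while the subtracted terms sum to at most $H(t)-\lambda_k(t)$. Hence $\lambda_k(t)\le\hat\Lambda_k(t)+M_{k,t}$. At a completion the open blocks cover exactly $t$ positions, and equality holds. Now use $\lambda_0=H-\sum_{k\ge1}\lambda_k$.

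The terms (4) are martingale differences bounded by $1/N$. Their conditional variance is $a/((n-i)^2U)$, where $a=n-i-U$ is the number of active slots. When $U\ge N$, the open blocks lie within the first $t$ positions, so $a\le n\hat\Lambda_k(t)$. Since $\sum_{i<t}(n-i)^{-2}\le t/(nN)$, the total variance is at most $t\hat\Lambda_{[m]}(t)/N^2$. ∎

## 3. One layer

In this section we drop the index $k$. Put $\theta=-\log(1-y)$, $\bar s=1-e^{-s}$, and
$$f_s(u)=x(1-e^{-s-\theta u}),\qquad d(s)=\mathbb E\big(1-e^{-s(C-1)}\big)^2.$$
The function $d$ is nondecreasing. Also $d(as)\le a^2d(s)$ for $a\ge1$, and $nd(s)\le\mathbb ET(s)$.

Write $T(s)=A(s)+R^\circ(s)$, where $A$ counts members and $R^\circ$ counts nonmembers. Give the members independent $\mathrm{Exp}(1)$ thresholds, and let $R(z)$ count the thresholds that are at most $z$. Sellke's construction represents the whole process $A$ in law as
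$$A(s)=\min\{u\in\mathbb Z_{\ge0}:R(s+\theta u)\le u\}.\tag{5}$$

To see this, raise a level together with $s$, and call a member reached when the level passes its threshold. Process each reached member by instantly raising the level by a further $\theta$. By memorylessness, unreached members ring at rate one, and each processed member reaches each unreached one independently with probability $y$. This is the exploration of the blocks in clock order.

Enlarging the probability space, we take (5) as an identity. It implies $R(s+\theta A(s))=A(s)$. It also implies that $A(s)\le R(s+\theta u)$ for every real $u\ge0$ with $R(s+\theta u)\le u$.

Let $\mathcal G$ be the event that $|\sqrt{R(z)}-\sqrt{\mathbb ER(z)}|\le2\ell$ for all $z$, and likewise for $R^\circ$. It holds w.o.p., by Chernoff bounds at integer means and monotonicity. On $\mathcal G$, for all $s$,
$$f_s(A(s))-A(s)\prec\sqrt{A(s)}+1.\tag{6}$$

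**Lemma 2 (fluctuations).** Let $s>0$ and $v=nd(s)/\bar s$.

(a) W.o.p., $T(s)$ and $X(s)$ are within $O_\prec(\sqrt v+\sqrt{n\bar s}+1/\bar s)$ of their means.

(b) $\operatorname{Var}X(s)\prec v+e^{-c\ell^2}$.

*Proof.* Let $u_s$ be the positive fixed point of $f_s$, and put
$$a=u_s/x,\qquad\beta=\bar s/a\le1,\qquad\nu=u_s\min(1,a^2/\bar s).$$
Write $f_s(u)-u=(u_s-u)\gamma(u)$. By concavity $\gamma$ is nondecreasing, and $\gamma(0)=\beta$. For $0\le\alpha\le1$,
$$f_s(\alpha u_s)\ge x\big(1-(1-a)^\alpha\big)\ge x\big(\alpha a+\alpha(1-\alpha)a^2/2\big).$$
Hence $\gamma(u)\ge\max\{\beta,\min(u,u_s)/(2x)\}$.

Insert this into (6), with $A=A(s)$. If $A\le2u_s$, then
$$(A-u_s)^2\prec\frac{A+1}{\gamma(A)^2}\lesssim\min\Big(\frac{u_s}{\beta^2},\frac x\beta\Big)+\frac1{\bar s^2}=\frac\nu{\bar s}+\frac1{\bar s^2}.$$
If $A>2u_s$, then $A\prec\gamma(A)^{-2}\le2/\bar s$.

Next, $f_{2s}(2u_s)=2u_s-xa^2$. So $u_{2s}\le2u_s$, and the value of $\nu$ at $2s$ is at most $8\nu$. Thus on $\mathcal G$,
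$$|A(s)-u_s|+|A(2s)-u_{2s}|\prec\sqrt{\nu/\bar s}+1/\bar s.\tag{7}$$

From $a\le\bar s+\theta u_s$ we get $\theta x\ge1-\beta$. So on $[u_{2s},2u_s]$ we have $1-f_{2s}'\le1-\theta x(1-a)^2\le\beta+2a$. Integrating gives
$$2u_s-u_{2s}\ge xa^2/(\beta+2a)\ge\nu/3.$$
Now let
$$D=\mathbb E[2A(s)-A(2s)]=\mathbb E\sum b\,(1-e^{-sb})^2,$$
where the sum is over member blocks and $b$ is the block size. Taking expectations in (7) gives $\nu\prec D+\sqrt{\nu/\bar s}+1/\bar s$, and so $\nu\prec D+1/\bar s$. Therefore w.o.p.
$$|A(s)-\mathbb EA(s)|+|A(2s)-\mathbb EA(2s)|\prec\sqrt{D/\bar s}+1/\bar s.\tag{8}$$
We have $D\le2x\bar s^2+2nd(s)$. Both $T(s)-A(s)$ and $A(s)-X(s)$ are binomial with mean at most $n\bar s$. This proves (a).

For (b), suppose first that $(x-1)y>1/2$ and $D\ge1/\bar s$. A member is then non-isolated with probability at least $1/3$, so $x\bar s^2\le3nd(s)$. By (8), $\operatorname{Var}A(s)\prec v$. Also $\operatorname{Var}(A(s)-X(s))\le x\bar s\le3v$, which gives (b).

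In the remaining cases, w.o.p. every block has size $O_\prec(1/\bar s)$. If $(x-1)y\le1/2$, this follows from $\mathbb P(C>j)\le\mathbb P(\mathrm{Bin}(j(x-1),y)\ge j)\le e^{-cj}$. If $D<1/\bar s$, then (8) gives $2A(s)-A(2s)\prec1/\bar s$ w.o.p. Taking the conditional expectation given the graph yields $\sum b(1-e^{-sb})^2\prec1/\bar s$ w.o.p., which implies the claim.

Condition on the block of one member and on its clocks. The rest of the layer is a smaller Bernoulli graph, so a member outside that block is no more likely to be counted by $X(s)$ than it is unconditionally. Consequently
$$\operatorname{Var}X(s)\le\mathbb E\sum(b-1)^2(1-e^{-sb}).$$
For $2\le b\prec1/\bar s$, the summand is $O_\prec\big(b(1-e^{-s(b-1)})^2/\bar s\big)$. This proves (b). ∎

**Lemma 3 (curvature).** If the layer is light at $t\le n-1$, then
$$-\frac{dr}{d\tau}\gtrsim\frac{d(\tau)}{\tau^2}\gtrsim\frac r{\ell^2},\qquad d(\tau)\lesssim\Lambda(\tau).$$

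*Proof.* Let $s=\sigma(\tau)\in[\tau/10,\tau]$ and $\Lambda=\tau-s\le9s$. Then $d(s)\asymp d(\tau)$. The variable $1-e^{-s(C-1)}$ has mean $1-e^{-\Lambda}$ and takes values in $\{0\}\cup[\bar s,1]$. Hence $\bar s(1-e^{-\Lambda})\le d(s)\le\Lambda$, which gives the last two inequalities.

For the first, let $Z=e^{\Lambda-s(C-1)}$, so that $\mathbb EZ=1$. Since $\psi'(s)\le\tau/s\le10$,
$$-\tau^2\frac{dr}{d\tau}=\frac{\psi(s)-s\psi'(s)}{\psi'(s)}=\frac{\mathbb E[Z\log Z]}{\psi'(s)}\ge\frac{\mathbb E(\sqrt Z-1)^2}{10}.$$
Whenever $s(C-1)\ge2\Lambda$, we have $1-\sqrt Z\ge(1-e^{-s(C-1)})/4$. If $\Lambda\le s/2$, this covers all $C\ge2$ and we are done.

Otherwise it covers $C\ge19$, while the values $C\le18$ contribute $O(\bar s^2)$ to $d(s)$. In this case $|\sqrt Z-1|\ge\bar s/4$ on the event $\{C=1\}\cup\{C\ge19\}$, so it suffices to show that this event has probability at least $c$.

That is clear if $x\le n/2$. If $x>n/2$, a member's degree is $\mathrm{Bin}(x-1,y)$. It is zero with probability at least $c$ when $(x-1)y\le40$, and at least $18$ with probability at least $1/2$ otherwise. ∎

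Call a pair of reals $0<t_1<t_2<n$ *admissible* if $N_2\ge N_1/2$ and $g:=t_2-t_1\ge Qn/\sqrt{t_1}$. Its *margin* is $\eta=g/(\ell^2N_1)$. For such a pair, $t_1\ge Q^2$, $N_1\ge Q\sqrt n$, and
$$\frac{\sqrt{t_i}}{N_i\tau_i}\le\frac n{N_i\sqrt{t_i}}\prec\frac\eta Q\qquad(i=1,2).\tag{9}$$

**Lemma 4 (used for heavy layers).** Let $(t_1,t_2)$ be admissible, $0\le\kappa\le1/5$ and $s_1=\kappa\tau_1$. Suppose that $(n-x)e^{-s_1}\le2N_1$, and that $t_1/2\le T(s_1)\le t_1+1$ for *some* outcome in $\mathcal G$. Then $T((\kappa+\eta)\tau_2)\le t_2-1$ for *every* outcome in $\mathcal G$.

*Proof.* Put $u_1=t_1-(n-x)\bar s_1$. By convexity,
$$(n-x)\bar s_1\le2N_1(e^{\kappa\tau_1}-1)\le2\kappa t_1\le0.4\,t_1.$$
The given outcome therefore has $t_1/20\le A(s_1)\le u_1+O_\prec(\sqrt{t_1})$. As $f_{s_1}(u)$ increases and $f_{s_1}(u)/u$ decreases, (6) gives $f_{s_1}(u_1)\le u_1+O_\prec(\sqrt{t_1})$.

The function $F(u)=-\log(1-x/n+(x/n)e^{-\theta u})$ is concave, has $F(0)=0$, and satisfies
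$$(n-x)\bar s+f_s(u)=n\big(1-e^{-s-F(u)}\big).\tag{10}$$
Hence $F(u_1)\le(1-\kappa)\tau_1+O_\prec(\sqrt{t_1}/N_1)$.

Put $u_2=u_1t_2/t_1$ and $s_2=(\kappa+\eta)\tau_2$. Then $F(u_2)\le(t_2/t_1)F(u_1)$. The power series of $\tau$ shows that $\frac d{dt}(\tau/t)\ge1/(2nN)$. Therefore
$$s_2+F(u_2)\le\tau_2-\frac{0.4\,t_2g}{nN_1}+\eta\tau_2+O_\prec\Big(\frac{t_2}{N_1\sqrt{t_1}}\Big)\le\tau_2-\frac{t_2g}{3nN_1}.$$
By (10),
$$(n-x)\bar s_2+f_{s_2}(u_2)\le t_2-\frac{t_2g}{6n}\le t_2-\frac{Q\sqrt{t_2}}6.\tag{11}$$

Since $1-(1-t/n)^\kappa$ is convex in $t$, we have $(n-x)\bar s_2\ge t_2-u_2$. So (11) gives $f_{s_2}(u_2)\le u_2-Q\sqrt{t_2}/6$. On $\mathcal G$ it follows that $R(s_2+\theta u_2)\le u_2$, and hence $T(s_2)\le R^\circ(s_2)+R(s_2+\theta u_2)$. By (11) and $\mathcal G$, this is at most $t_2-1$. ∎

## 4. Many light layers

Call $t$ *regular* if $t\ge Qn^{2/3}$ and $N\ge Q\sqrt n$. For a set $\mathcal K$ of layers, put
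$$\Delta=\sqrt t+n\sqrt{d_{\mathcal K}(\tau)/t}.$$
Call $\mathcal K$ *tame at $t$* if its layers are light at $t$ and $r_{\mathcal K}(t)\le3$.

Suppose $t$ is regular and $\mathcal K$ is tame at $t$. Lemma 3 gives $\Delta\prec\sqrt n$. For any $s_k\in[\tau/20,2\tau]$ we have $\bar s_k\asymp t/n$. So Lemma 2 gives, w.o.p. for all $k\in\mathcal K$,
$$|T_k(s_k)-\mathbb ET_k(s_k)|+|X_k(s_k)-\mathbb EX_k(s_k)|\prec\Delta,\qquad\sum_{k\in\mathcal K}\operatorname{Var}X_k(s_k)\prec\Delta^2.\tag{12}$$

**Lemma 5.** If $t$ is a regular integer and $\mathcal K$ is tame at $t$, then w.o.p.
$$\hat r_{\mathcal K}(t)=r_{\mathcal K}(t)+O_\prec\big(\Delta/(N\tau)\big).$$

*Proof.* Let $\delta=\ell^a\Delta$ exceed the deviations in (12). Put $t_\pm=t\pm\delta$ and $s_k^\pm=\sigma_k(\tau_\pm)$. These times lie in $[\tau/20,2\tau]$, because $\sigma_k$ is 1-Lipschitz. By (2) and (12), w.o.p.
$$t-2\delta\le T_k(s_k^-)\le t\le T_k(s_k^+)\le t+2\delta.$$
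Fix a sign and evaluate $T_k,J_k,X_k$ at $s_k^\pm$. As $\hat\Lambda_k$ is monotone, it suffices to show that $\Gamma:=\sum_{\mathcal K}\hat\Lambda_k(T_k)$ equals $\Lambda_{\mathcal K}(\tau)+O_\prec(\Delta/N)$.

The variables $Z_k=\log(1+X_k/N_\pm)$ are independent. By (2) and Taylor's formula, both $|\mathbb EZ_k-\Lambda_k(\tau_\pm)|$ and $\operatorname{Var}Z_k$ are at most $\operatorname{Var}X_k/N_\pm^2$. Concavity gives $|\Lambda_{\mathcal K}(\tau_\pm)-\Lambda_{\mathcal K}(\tau)|\le3|\tau_\pm-\tau|\prec\Delta/N$. Hence (12) yields, w.o.p.,
$$\sum_{\mathcal K}Z_k=\Lambda_{\mathcal K}(\tau)+O_\prec(\Delta/N).$$
With $U=n-T_k$, the difference $H(T_k)-H(J_k)$ lies between $\log(1+X_k/(U+1))$ and $\log(1+X_k/U)$. So it equals $(1+O(\delta/N))Z_k$, and
$$\Gamma=\Lambda_{\mathcal K}(\tau)+O_\prec(\Delta/N)-M',\qquad M'=\sum_{\mathcal K}\big(S_k(T_k)-H(J_k)\big).$$

The numbers $J_k$ are independent of the orders in which the slots ring. Condition on them and on the lists, and reveal the first $J_k$ slots of each layer in clock order. Then $M'$ is a sum of martingale differences of the form (4). Stop a layer if its $U$ falls below $N/2$; w.o.p. this never happens.

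The variance computation of Lemma 1 now gives $M'\prec(\sqrt{t\Gamma}+1)/N$ w.o.p. Thus $\Gamma\prec1+\sqrt\Gamma$, so $\Gamma\prec1$ and $M'\prec\sqrt t/N\le\Delta/N$. ∎

The next lemma handles much smaller times. It is the source of the bound $\rho^{-2}$ on $L_2$.

**Lemma 6.** Let $t_0$ be regular with $\tau_0\le1/100$, and let $t$ be an integer with $Q/\tau_0^2\le t\le t_0/\ell$.

(a) If layer $k$ is heavy at $t_0$, then w.o.p. $T_k(\tau/5)\ge t$.

(b) If $\mathcal K$ is tame at $t_0$, then w.o.p. $\hat r_{\mathcal K}(t)\ge r_{\mathcal K}(t_0)-O(\tau_0)-O_\prec(\Delta_0/t_0)$.

*Proof.* For $0\le a\le z/10$,
$$1-(1-e^{-a})(1-e^{-z})\le\exp\big(-a(1-e^{-2z})/2\big).\tag{13}$$
Indeed, if $a\le1-e^{-z}$, use $1-e^{-a}\ge a(1+e^{-z})/2$. Otherwise $z>9$, and the left side equals $e^{-a}(1+(e^a-1)e^{-z})\le\exp(-a+ae^{a-z})\le e^{-a/2}$.

Let $\mathbb E'$ denote expectation given the layer graphs but not the clocks. Let $Y_k(s)$ be the sum of $b-1$ over the blocks of layer $k$ with clock at most $s$. For $0\le\alpha\le1/40$ and $0<\xi\le s/2$,
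$$\mathbb E'e^{-\xi Y_k(\alpha s)}\le\exp\big(-\xi\alpha\,\mathbb E'X_k(s)\big).\tag{14}$$
For $\xi=s/2$, multiply (13) over the blocks with $b\ge2$, taking $a=\alpha sb$ and $z=s(b-1)/2$, and use $\mathbb E'X_k(s)=e^{-s}\sum b(1-e^{-s(b-1)})$. Jensen's inequality gives smaller $\xi$. From now on $\xi=\tau_0/20$.

(a) Take $s=\tau_0/10$, so that $\psi_k(s)\ge\tau_0$ and $\mathbb EX_k(s)\ge0.8n\tau_0$. Since $nd_k(s)\le e^s\mathbb EX_k(s)$, Lemma 2(a) gives $\mathbb E'X_k(s)\ge0.7n\tau_0$ w.o.p. Apply (14) with $\alpha=2\tau/\tau_0$, and then Markov's inequality. W.o.p.,
$$T_k(\tau/5)\ge Y_k(\tau/5)\ge1.4n\tau-\ell^2/\xi\ge t.$$

(b) Put $\varepsilon=\tau_0+\ell^a\Delta_0/t_0$, with $a$ a large absolute constant. Put $\alpha=(1-\varepsilon)\tau/\tau_0$, $s_k=\sigma_k(\tau_0)$, and
$$\mu_k=\alpha\,\mathbb E'X_k(s_k),\qquad\omega_k=n\tau\big(r_k(t_0)+\varepsilon/20\big).$$
By (2), $\mathbb EX_k(s_k)$ lies between $e^{-\tau_0}n\tau_0r_k(t_0)$ and $n\tau_0r_k(t_0)$. By (12), each $X_k(s_k)$, and also their sum, is w.o.p. within $O_\prec(\Delta_0)$ of its mean. Hence w.o.p.
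$$\mu_k\le\omega_k-n\tau\varepsilon/40,\qquad\sum_{\mathcal K}\mu_k\ge n\tau\big(r_{\mathcal K}(t_0)-O(\varepsilon)\big).\tag{15}$$

We claim that w.o.p. $n\hat\Lambda_k(t)\ge W_k:=\min\{Y_k(\alpha s_k),\omega_k\}$. If $\hat s_k(t)>\alpha s_k$, the blocks counted by $Y_k(\alpha s_k)$ lie in the first $t$ positions, so $n\hat\Lambda_k(t)\ge Y_k(\alpha s_k)$. Otherwise (3) and lightness give
$$\hat r_k(t)\ge r_k(t_0)+\varepsilon/10-O_\prec(t^{-1/2}),$$
so $n\hat\Lambda_k(t)\ge\omega_k$.

When (15) holds, $\xi(\omega_k-\mu_k)\ge t\tau_0^2/800\ge\ell^2$. So (14) gives $\mathbb E'e^{-\xi W_k}\le(1+e^{-\ell^2})e^{-\xi\mu_k}$. By independence and Markov's inequality, w.o.p. $\sum W_k\ge\sum\mu_k-\ell^2/\xi$. Since $\ell^2/\xi\le n\tau\varepsilon$, part (b) follows. ∎

Finally, the errors in Lemmas 5 and 6 are dominated by the decrease of $r$.

**Lemma 7.** Let $(t_1,t_2)$ be admissible with $t_2\le\ell^4t_1$. Let $\mathcal K$ consist of layers light at $t_1$, and put $\Theta=r_{\mathcal K}(t_1)-r_{\mathcal K}(t_2)$. Then
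$$\Theta\gtrsim\eta\,r_{\mathcal K}(t_1),\qquad\frac{\Delta_i}{N_i\tau_i}\prec\frac{\eta+\Theta}Q\quad(i=1,2).$$

*Proof.* Integrate Lemma 3 over $[\tau_1,\tau_2]$, an interval of length at least $\ell^2\eta$. This gives $\Theta\gtrsim\eta r_{\mathcal K}(t_2)$, which implies the first claim because $\eta\le1$. It also gives $\eta\zeta\prec\Theta$, where $\zeta=n^2d_{\mathcal K}(\tau_1)/t_1^2$.

Since $\tau_2\prec\tau_1$, we have $d_{\mathcal K}(\tau_2)\prec d_{\mathcal K}(\tau_1)$. By (9),
$$\frac{\Delta_i}{N_i\tau_i}\prec\frac{n(1+\sqrt\zeta)}{N_1\sqrt{t_1}}\prec\frac{\eta(1+\zeta)}Q.\qquad∎$$

## 5. Proof of the Theorem

Put $t_*=n\rho$ and $w=Q^3\min\{n^{2/3},n/\sqrt{t_*}\}$. Note that $w\ge Q^3\sqrt n$.

**Proposition 8.** If $t_*\ge6w$, then w.o.p. no component is completed at any step $t\in[Q^3\rho^{-2},\,t_*-w]$.

*Proof.* The hypothesis forces $w=Q^3n/\sqrt{t_*}$ and $t_*\ge Q^2n^{2/3}$. Fix $t$ in the stated range and put $t_2=(t+t_*)/2$.

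The pair $(t,t_2)$ is admissible. If $t\ge t_*/2$, use $g\ge w/2$. Otherwise use $g\ge t_*/4$ and $n/\sqrt t\le t_*Q^{-3/2}$. Let $\eta$ be its margin. By convexity of $\Phi$, and since $h/\rho\le t_*^{-1/2}$,
$$r_{[m]}(t_2)\ge1-h/\rho=1-o(\eta).\tag{16}$$

Let $t_0=t$ if $t\ge t_*/\ell^4$, and $t_0=t_*/\ell^3$ otherwise. Then $t_0$ is regular, and $(t_0,t_2)$ satisfies the hypotheses of Lemma 7 with margin $\asymp\eta$. If $t_0\ne t$, then Lemma 6 applies and $\tau_0=o(\eta)$.

We work on the w.o.p. events below and suppose that a component is completed at step $t$. We will show that
$$\hat r_{[m]}(t)\ge1+c\eta.\tag{17}$$

*Light layers.* Let $\mathcal L$ be the set of layers light at $t_0$. If $r_{\mathcal L}(t_0)>3$, choose $\mathcal K\subset\mathcal L$ with $r_{\mathcal K}(t_0)\in[2,3]$. Lemma 5 or 6(b) gives $\hat r_{\mathcal K}(t)\ge3/2$, which proves (17). Otherwise those lemmas and Lemma 7 give
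$$\hat r_{\mathcal L}(t)\ge r_{\mathcal L}(t_2)+\Theta-o(\eta+\Theta)\ge(1+c\eta)\,r_{\mathcal L}(t_2)-o(\eta).\tag{18}$$

*Heavy layers.* Let $k$ be heavy at $t_0$. We first check that $T_k(\tau/5)\ge t$ w.o.p. If $t_0\ne t$, this is Lemma 6(a).

If $t_0=t$, then $\psi_k(\tau/5)\ge1.1\tau$. So $\bar T=\mathbb ET_k(\tau/5)$ satisfies $\bar T-t\gtrsim\min(t,N)\ge Q\sqrt n$. Treating the cases $\bar T\le2t$ and $\bar T>2t$ separately gives $\bar T-t\gtrsim Q\sqrt n\,\bar T/t$. The deviation in Lemma 2(a) is only $O_\prec(\sqrt n\,\bar T/t)$, as required.

Thus $\kappa=\hat s_k(t)/\tau\le1/5$. Since $t\in B_k$, we have $T_k(\kappa\tau)=t$. On $\mathcal G$ this implies $(n-x_k)e^{-\kappa\tau}\le N+O_\prec(\sqrt n)\le2N$.

Apply Lemma 4, regarding the realised $\kappa$ as a constant. Its conclusion holds on all of $\mathcal G$, so $\mathbb ET_k(s)\le t_2$ at the point $s=(\kappa+\eta)\tau_2$. Equivalently, $r_k(t_2)\le1-\kappa-\eta$. By (3) and (9),
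$$\hat r_k(t)\ge r_k(t_2)+\eta/2\ge(1+\eta/2)\,r_k(t_2).$$
Summing over the heavy layers and using (16) and (18) proves (17).

Finally, the equality case of Lemma 1, together with (9) and (17), gives
$$\lambda_0(t)/\tau\le1-(1-o(\eta))\,\hat r_{[m]}(t)<0.$$
This is impossible. A union bound over $t$ finishes the proof. ∎

**Proposition 9.** W.o.p., the components with at least $w$ vertices have total size at most $t_*+3w$.

*Proof.* Let $t=\lceil t_*+w\rceil$. We may assume $t\le n-w$, since otherwise the claim is trivial. Put $t_1=t-w/2$.

Since $t\ge w$ and $w^2t\ge Q^6n^2$, both $t_1$ and $t$ are regular, and $(t_1,t)$ is admissible. Let $\eta$ be its margin. As $t_1>t_*$, we have $r_{[m]}(t_1)\le1$ and $\sigma_k(\tau_1)\ge\Phi(\tau_1)\ge h$ for every $k$.

For the set $\mathcal L$ of layers light at $t_1$, Lemmas 5 and 7 give, w.o.p.,
$$\hat r_{\mathcal L}(t)\le(1-c\eta)\,r_{\mathcal L}(t_1)+o(\eta).$$

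Let $k$ be heavy at $t_1$. Put $s_1=\sigma_k(\tau_1)$ and $\kappa=s_1/\tau_1<1/10$. Then $\mathbb ET_k(s_1)=t_1$ and $(n-x_k)e^{-s_1}\le N_1$. By Lemma 2(a), w.o.p.
$$T_k(s_1)-t_1\prec\sqrt{t_1/h}+\sqrt n+1/h,$$
so $T_k(s_1)\ge t_1/2$ w.o.p. By Markov's inequality, $\mathbb P(T_k(s_1)\le t_1+1)\ge1/(n+1)$. Hence some outcome in $\mathcal G$ satisfies both bounds.

Lemma 4 now gives $\hat s_k(t)>(\kappa+\eta)\tau$ w.o.p. By (3) and (9), $\hat r_k(t)\le r_k(t_1)-\eta/2$.

Summing over all layers gives $\hat r_{[m]}(t)\le1-c\eta$. By Lemma 1, w.o.p.
$$\lambda_0(t)\gtrsim\eta\tau\gtrsim\frac{wt}{\ell^2n^2},\qquad\text{and so}\qquad\lambda_0(t)\ge Q/w.\tag{19}$$

Condition on $G$ and fix a component of size at least $w$. If it has not yet been entered, a restart at step $i+1$ enters it with probability at least $w/(n-i)$. So
$$e^{w\lambda_0(i)}\,\mathbf 1\{\text{not entered by step }i\}$$
is a supermartingale. By the maximal inequality, w.o.p. no such component is still unentered once $\lambda_0>\ell^2/w$.

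Up to step $t$, each restart adds at most $1/w$ to $\lambda_0$. By (19), a further restart occurs by step $t$ after all these components have been entered. They are therefore all completed within the first $t$ steps. ∎

**Conclusion.** Suppose first that $t_*<6w$. Proposition 9 gives $L_1\le9w$, so $|L_1-t_*|\le9w$. Also $t_*\lesssim Q^2n^{2/3}$, and hence
$$L_2\le9w\lesssim Q^7\min\{n^{2/3},\rho^{-2}\}.$$

Now suppose that $t_*\ge6w$, so that $Q^3\rho^{-2}\le w$. Given $G$, each component is explored first with probability at least $1/n$. By Proposition 8, w.o.p. $G$ therefore has no component with size in $[Q^3\rho^{-2},t_*-w]$.

Proposition 8 also shows that a single component is being explored throughout the steps in $[w,t_*-w]$. Its size is at least $w$, and hence exceeds $t_*-w$. By Proposition 9, its size is at most $t_*+3w$, and no other component exceeds $t_*-w$. Thus
$$|L_1-t_*|\le3w,\qquad L_2\le Q^3\rho^{-2}=Q^3\min\{n^{2/3},\rho^{-2}\}.$$
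Since $Q$ is an absolute power of $\ell$, the Theorem follows. ∎

## 6. Proof of the Corollary

Under (BL), the sizes are uniformly integrable with respect to $P_n$, so $\max_kx_k/n\to0$ in probability. Given the types, let $V_k(s)=1-\mathbb Ee^{-s(C_k-1)}$. This function is concave, vanishes at $0$, and is at most $x_k/n$. Moreover,
$$\Lambda_k(\tau)=-\log\big(1-V_k(\sigma_k(\tau))\big).$$
For fixed $\tau>0$ it follows that $\sigma_k(\tau)\to\tau$ and $\Lambda_k(\tau)=(1+o_{\mathbb P}(1))V_k(\tau)$, uniformly in $k$.

Now $nV_k(\tau)$ equals $x_k$ times the bounded continuous function $1-\mathbb Ee^{-\tau(C(x,y)-1)}$, evaluated at $(x_k,y_k)$. The weak law of large numbers for uniformly integrable arrays gives
$$\Phi(\tau)\to\tau+\log f^+(e^{-\tau})\quad\text{in probability}.$$
Since $f^+(0)>0$, this limit is negative when $0<1-e^{-\tau}<\rho(f^+)$, and positive when $1-e^{-\tau}>\rho(f^+)$. As $\Phi$ is convex and $h\to0$, we get $\rho_n\to\rho(f^+)$ in probability. The remaining claims follow from the Theorem, applied conditionally on the types. ∎
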